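# Onset of unstable dimension variability at vanishing coupling in coupled piecewise-linear chaotic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact thresholds for unstable dimension variability in coupled bungalow maps have been obtained from the periodic orbits in the synchronization subspace. We study the whole phase space and prove that these thresholds give the loss of hyperbolicity if and only if the map parameter satisfies $a\ge1/3$. For $a<1/4$ the true onset is at zero coupling: arbitrarily weak interaction places a saddle and the synchronized repellers in one mixing attractor. For master-slave coupling we find the onset exactly for every $a$. For mutual coupling and $a$ just below $1/4$, hyperbolicity is lost and then regained, at a coupling of order $\exp[-(\ln3)^2/(2-8a)]$. On an arbitrary network, every unstable dimension from the domination number to the number of sites occurs, and near $a=1/4$ no other does.

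---

A chaotic set has unstable dimension variability (UDV) when its periodic orbits do not all have the same number of unstable directions [1]. Such a set is not hyperbolic. Its finite-time Lyapunov exponents can fluctuate about zero, and computed trajectories may then be shadowed for a limited time only [2]. It is therefore important to know where in parameter space the phenomenon begins.

The usual approach examines the orbits in an invariant subspace, whose transversal stability can be calculated [3–5]. In this way Pereira, Vergès, Viana, Lopes and Pinto [6] obtained the onset of UDV and the contrast measure of Ref. [3] for two coupled bungalow maps [7]. Their onset is at a positive coupling for every value of the map parameter. Lai *et al.* [8] argued, with numerical evidence, that UDV can arise at small coupling. This cannot happen at arbitrarily weak coupling for smooth expanding maps, since expansion is then an open property; such networks are treated in Ref. [9]. For piecewise expanding maps, Keller and Blank showed that periodic turning points can trap trajectories under small noise or weak coupling [10]. We borrow their idea of a trap at a periodic singular point. Here that point is not a turning point, and the trap produces saddles rather than localization.

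The question addressed in this article is whether the synchronized orbits are really the first to lose an unstable direction. We show that for $a<1/3$ hyperbolicity is always lost earlier, and that for $a<1/4$ it is lost at once. We also determine the unstable dimensions that appear when more than two maps are coupled. All results are analytical.

We write the bungalow map as

$$
f(x)=\begin{cases}sx,& x\in I_1=[0,a),\\ 1-r|x-\tfrac12|,& x\in I_2\cup I_3=[a,\tfrac12)\cup[\tfrac12,b),\\ s(1-x),& x\in I_4=[b,1],\end{cases}\tag{1}
$$

with $0<a<1/2$ and

$$
b=1-a,\qquad s=\frac ba,\qquad r=\frac{2}{s-1},\qquad m=rs>2 .
$$

We call $I_2\cup I_3$ the *roof* and $I_1\cup I_4$ the *walls*. Then $f\ge b$ on the roof and $f\le b$ on the walls, so a visit to the roof is followed by a visit to a wall. Hence $|(f^n)'|$ grows at least like $\min(s,\sqrt m)^n$, although $r<1$ when $a<1/4$. Note also that $r<s$ exactly when $a<1/3$. The kink $b$ is a fixed point, and near it

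$$
f(b+u)=b+g(u),\qquad g(u)=\begin{cases}-ru,&u\le0,\\-su,&u\ge0.\end{cases}
$$

Consider now $N$ maps with diffusive coupling of strength $0\le d<1$,

$$
x_i\mapsto f(x_i)+d\sum_jw_{ij}\,[f(x_j)-f(x_i)],\tag{2}
$$

where $w_{ij}\ge0$, $w_{ii}=0$ and $\sum_jw_{ij}\le1$. For two maps we write

$$
\mathbf G\binom xy=C\binom{f(x)}{f(y)},\qquad C=\begin{pmatrix}1-\delta&\delta\\ \varepsilon&1-\varepsilon\end{pmatrix},\tag{3}
$$

with $\delta=\theta d$ and $\varepsilon=(1-\theta)d$. The coupling is *mutual* for $0<\theta<1$ and *master-slave* for $\theta=1$; the case $\theta=0$ follows by exchanging the maps. Reference [6] applies $C$ before $f$. The matrix $C$ conjugates that version to (3) on a set which every orbit of (3) enters in one step.

An orbit is *regular* if no coordinate equals $a$, $1/2$ or $b$. The system is *uniformly expanding* if, for some $n$, the Jacobians of all regular orbit segments of length $n$ stretch every vector by a factor greater than one. This holds at $d=0$ and excludes UDV. The onset $d_*$ is the supremum of those $d_0$ for which $\mathbf G$ is uniformly expanding whenever $d<d_0$.

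In the synchronization subspace $\mathcal S=\{x=y\}$, an orbit of period $p$ has transversal multiplier $(1-d)^p(f^p)'$. The onset found from these orbits [6] is

$$
d_{\mathcal S}=1-\frac1{\min(s,\sqrt m)} .\tag{4}
$$

For $d<d_{\mathcal S}$ all of them are repellers, and the contrast measure equals one for every period. For $a<1/4$ we have $d_{\mathcal S}>0.29$.

First we describe the mechanism that Eq. (4) misses. A site near $b$ can be held on the roof by a neighbor that pulls it down. Put $x=b+\delta v$ in (3) and let $d\to0$. The result is the driven equation

$$
y_{n+1}=f(y_n),\qquad v_{n+1}=g(v_n)+y_{n+1}-b .\tag{5}
$$

A drive resting at $y=0$ would hold $v$ forever, but mutual coupling does not let it rest there. We need the following fact.

> **(I)** *For every $a<1/4$, that is $s>3$, Eq. (5) has a periodic solution with $y_n$ regular and in $(0,1)$, with $v_n\neq0$ for all $n$, and with $|\prod g'(v_n)|<1$ over one period.*

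To prove it, define

$$
q=s^2-s+2,\qquad K=\frac{s(s-1)}q<1,\qquad h=\frac{s(s-1)}{(s+1)^2},\qquad\Gamma(y)=Ky-h .
$$

Then $\Delta\equiv-\Gamma(\tfrac12)=s(s-1)^2(s-3)/[2q(s+1)^2]$ is positive. As long as $y_n\in I_1$ and $v_n<0$,

$$
v_{n+1}-\Gamma(y_{n+1})=-r\,[v_n-\Gamma(y_n)].\tag{6}
$$

Suppose first that $3<s\le27/8$. Choose the odd $p$ for which $\mu=sr^{p-1}$ lies in $[r^2,1)$. Since $sr^6>1$, we have $p\ge9$. Take the drive of period $p$ with

$$
y_1=1-\eta,\qquad y_j=s^{j-1}\eta\quad(2\le j\le p),\qquad y_p=\xi\in I_3,
$$

where $\eta=r(\xi-\frac12)<3^{-8}$. Set

$$
v_j=\Gamma(s^{j-1}\eta)+(-r)^{j-1}B,\qquad B=\frac{h+a-s\Gamma(\xi)-(1+K)\eta}{1+\mu}>0 .\tag{7}
$$

The value of $B$ makes $v_1=-sv_p+a-\eta$. So (7) solves (5), with multiplier $-\mu$, provided that $v_1,\dots,v_{p-1}<0<v_p$.

The inequality $v_1<0$ reads $a-s\Gamma(\xi)-\eta<\mu(h-K\eta)$, and it follows from

$$
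a+s\Delta\le\mu h .\tag{8}
$$

As $\mu\ge r^2$, it is enough that $s+1+\frac12s(s-1)(s-3)K\le4s/(s-1)$. The left side increases with $s$ and the right side decreases. At $s=27/8$ they are $5.57\ldots$ and $5.68\ldots$, so (8) holds.

From $v_1<0$ we get $v_p>0$ and $B<h$. For even $j$, both terms of $v_j$ are negative. For odd $j$, $v_j$ is convex in $j$, and

$$
v_{p-2}<K\xi/s^2-h+h/(sr^2)<0,
$$

because $sr^2>2$ and $h>3/8$. This proves (I) in the first range.

For $s\ge27/8$ we use a drive that comes from $0$ and returns there. Let $y_n\in I_1$ for $n<-k$ and $y_0=1/2$, so that $y_1=1$ and $y_n=0$ afterwards. Let $v_n=\Gamma(y_n)$ for $n\le-k$.

For $n\ge1$ the response follows $\Psi(v)=g(v)-b$. This decreasing map contracts $[-b,0]$ to its fixed point $-h$. With $v_+=s(s-3)/(s+1)^2$, it satisfies $\Psi^2(v)=v_+-m(v_+-v)$ for $0<v<v_+$. The basin of $-h$ therefore contains $(-b-sv_+,v_+)$. Since $v_1=g(v_0)+a$, we have $v_n\to-h$ if

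$$
-1-sv_+<g(v_0)<v_+-a .\tag{9}
$$

Because $g(v)\le-sv$, a sufficient condition is

$$
(a-v_+)/s<v_0<v_++1/s .\tag{10}
$$

We shall also use passages of the drive through $I_3I_4$. A passage takes $(y,v)$ to $(y',v')$, where

$$
y'-b=m(y-b),\qquad v'=mv+(y'-b)/K .
$$

This formula is valid whenever $v'>y'-b$: inverting (5) then shows that the intermediate response is negative and that $v>0$. Two passages that start on the line $v=\Gamma(y)$ and end at $y$ give the response

$$
\Phi(y)=\frac{8s^3}{q(s+1)^2}+\Big(K+\frac2K\Big)(y-b),
$$

valid if $\Phi(y)>y-b$. Three drives cover all remaining values of $s$.

(a) For $s\ge4.6$ take $k=0$. Then $v_0=-\Delta$ and $g(v_0)=K(s-3)/(s+1)^2$. Condition (9) follows from $s^2-5s+2>0$.

(b) For $4.27\le s\le4.6$ take $k=4$, with two passages ending at $1/2$. Then

$$
v_0=\Phi(\tfrac12)=\frac{-3s^5+19s^4-5s^3-3s^2-8}{2qs(s+1)^2}>0 .
$$

Here $a<v_+$, so the first inequality in (10) holds. The second reads

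$$
5s^2-25s+17-7s^{-1}+6s^{-2}+12s^{-3}>0 .
$$

The left side is increasing and exceeds $0.25$ at $s=4.27$.

(c) For $27/8\le s\le4.27$ take $k=7$. Two passages end at $y_{-3}=(3s-1)/(4s^2)\in I_1$. One step in $I_1$ and a third passage then lead to $1/2$. With

$$
R=12s^7-41s^6+14s^5+20s^4-2s^3+29s^2+8s-8
$$

we find $v_{-3}=\Phi(y_{-3})=-R/[4s^3q(s+1)^2]$ and

$$
v_0=-mr\,v_{-3}+\Big(1+\frac1K\Big)\Big(\frac12-b\Big)=\frac{R}{s^2q(s^2-1)^2}-\frac{s^2-s+1}{s(s+1)} .
$$

The two inequalities (10) and the condition $\Phi(y_{-3})>y_{-3}-b$ become, in that order, the positivity of

$$
\begin{aligned}
R_1&=(-s^3+16s^2-53s+34)-s^{-1}+10s^{-2}+31s^{-3}+4s^{-4}-8s^{-5},\\
R_2&=(2s^3-20s^2+59s-38)-2s^{-1}-2s^{-2}-35s^{-3}-4s^{-4}+8s^{-5},\\
R_3&=(-8s^2+38s-12)-14s^{-1}-6s^{-2}-32s^{-3}-6s^{-4}+8s^{-5}.
\end{aligned}
$$

On the interval considered:

- In $R_1$ the bracket has slope above $20$ and the rest has slope above $-2$. So $R_1\ge R_1(27/8)>0.3$.
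- In $R_2$ the bracket is decreasing and exceeds $4.9$, while the rest exceeds $-1.8$.
- In $R_3$ the bracket has slope at most $-16$ and the rest has slope below $3$. So $R_3\ge R_3(4.27)>0.3$.

Finally, (10) implies $v_0>\frac12-b$. Thus the third passage is valid, $v_{-2}>0$, and $v_{-3}<0$, as was assumed.

It remains to close these orbits. For large $p$, the itinerary of $y_{2-p},\dots,y_{-1}$ followed by $I_3I_4$ belongs to a regular orbit $\hat y$ of period $p$. For $n$ in any bounded range, $\hat y_n-y_n=O(s^{-p})$.

Let $\rho=-\Gamma(a)>0$, and fix $\ell\ge2$ with $|v_\ell+h|<\rho/3$. Start the response at time $\ell$ from $\Gamma(\hat y_\ell)+B$, where $|B|\le\rho/2$. By (6) it stays negative until the drive leaves $I_1$ at time $p-k$, when its deviation from $\Gamma$ is $(-r)^{p-k-\ell}B$. The remaining $k+\ell$ steps are bi-Lipschitz, uniformly in $p$. So the return map of $B$ has Lipschitz constant $O(r^p)$ and takes the values $v_\ell+h+O(r^p)$. It has a fixed point, which gives a periodic response $\hat v$ with multiplier $O(r^p)$.

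For large $p$, $\hat v_n$ can vanish only where $v_n=0$, which requires $0\le n\le\ell$. In that case $v_\ell\ne-h$, because $\Psi$ is injective and $v_0=0$ gives $v_1=a$. Then $B$ stays away from zero, and $|\hat v_n-v_n|$ is of exact order $r^p\gg s^{-p}$. So $\hat v_n\neq0$, and (I) is proved.

We now return to the network (2). A set $D$ of sites is *dominating* if $\kappa_i=\sum_{j\in D}w_{ij}>0$ for every $i\notin D$. The smallest size of such a set is the domination number $\gamma$.

Given a dominating set $D$, put $x_i=b+dv_i$ for $i\notin D$. At $d=0$ the sites of $D$ evolve under $f$, and

$$
v_i\mapsto g(v_i)+\sum_{j\in D}w_{ij}[f(x_j)-b].
$$

Since $g$ is positively homogeneous, (I) gives the periodic solution $x_j=y_n$, $v_i=\kappa_iv_n$. Near it the map is polynomial in these variables and in $d$. At $d=0$ its Jacobian is triangular, with $|D|$ multipliers outside the unit circle and $N-|D|$ inside. By the implicit function theorem the orbit persists for small $d>0$, with unstable dimension $|D|$. Every superset of $D$ is also dominating, so all dimensions from $\gamma$ to $N$ occur.

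For the converse, observe that each new coordinate is an average of the values of $f$ at the site and at its inputs. Hence, on a regular orbit, *a site that is on the roof at times $n$ and $n+1$ has an input on a wall at time $n$.* The sites that are not on the roof at both times thus form a dominating set.

Up to $O(d)$, a two-step Jacobian is therefore diagonal, with at most $N-\gamma$ entries of modulus $r^2$ and all others of modulus at least $rs$. It multiplies every $(N-\gamma+1)$-dimensional volume by at least $sr^{2(N-\gamma)+1}-O(d)$. If this exceeds one, no periodic orbit can have $N-\gamma+1$ multipliers of modulus at most one. We have obtained:

> **(II)** *Let $a<1/4$. For any network and all sufficiently small $d>0$, there are regular periodic orbits of each unstable dimension $\gamma,\gamma+1,\dots,N$. If $sr^{2(N-\gamma)+1}>1$, which holds for $a$ near $1/4$, no other unstable dimension occurs on regular periodic orbits. For $a>1/4$ the network is uniformly expanding at small $d$.*

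The last assertion holds because all slopes then exceed one in modulus.

To speak of UDV we must show that the new orbits are embedded in the same chaotic set as the synchronized ones. We do this for two maps, assuming $a\le1/3$ and $d<1/s$. The method plays expansion against folding until a set crosses the diagonal. Arguments of this kind were used for coupled tent and piecewise expanding maps in Refs. [11, 12].

If both sites are on the roof, both are on a wall at the next step. So at most $n+1$ of the $2n$ slopes in $n$ steps are roof slopes, and

$$
|\det D\mathbf G^n|\ge\frac rs\,[m(1-d)]^n,\qquad m(1-d)>2 .\tag{11}
$$

Let $U$ be an open disc, and suppose that no $x_n-y_n$ takes both signs on $U$. Since

$$
x_{n+1}-y_{n+1}=(1-d)[f(x_n)-f(y_n)],
$$

the quantity $|x_n-\frac12|-|y_n-\frac12|$ does not take both signs either. Up to a null set, each $\mathbf G^n(U)$ then lies in one of the four open triangles cut out by the diagonals of the square. Each triangle meets only one of the fold lines $x=\frac12$ and $y=\frac12$, so $\mathbf G$ is at most two-to-one on it. It follows that $\int_U|\det D\mathbf G^n|\le2^n$, which contradicts (11).

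So some $x_n-y_n$ changes sign on $U$. Its zero set separates $U$. Because $\mathbf G^n$ is piecewise affine and nondegenerate, this set contains a segment, and $\mathbf G^n(U)$ contains a half-disc with its diameter on $\mathcal S$.

Let $P=(z,z)$ with $z=s/(3s-1)$. This is the synchronized orbit with itinerary $I_2I_4$. Its multipliers are $-m$ and $-m(1-d)^2$, both below $-1$. Choose a small neighborhood $V$ of $P$ on which $\mathbf G^2$ is affine and expanding, with $\mathbf G^2(V)\supset V$.

For all large $k$, the diameter of the half-disc contains two adjacent monotone branches of $f^k$. They contain regular preimages of $z$ at which $(f^k)'$, and hence the transversal multiplier, has opposite signs. The image of the half-disc under $\mathbf G^k$ thus covers both sides of $\mathcal S$ near $P$. Consequently

$$
\mathbf G^n(U)\supset V\quad\text{for all large }n.\tag{12}
$$

Put $\Omega=\bigcup_n\mathbf G^n(V)$, which does not depend on the choice of $V$, and let $\mathcal A$ be its closure. This invariant set contains $\mathcal S$ and is the closure of its interior. By (12), $\mathbf G$ is topologically mixing on $\mathcal A$, and an open dense set of initial conditions enters $\mathcal A$.

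For small $d$ we may take $V$ to be a fixed square. It contains $J\times J$, where $J$ is a monotone branch of some $f^k$. At $d=0$, $\mathbf G^k$ maps $J\times J$ homeomorphically onto the unit square. By continuity of the degree, $\Omega$ contains any given compact subset of the open square once $d$ is small, and this is locally uniform in $a$. The saddle given by (II) tends to the interior points $(b,y_n)$ as $d\to0$, so it lies in $\Omega$. This proves:

> **(III)** *For $a\le1/3$ and $d<1/s$, two coupled maps have a topologically mixing invariant set $\mathcal A\supset\mathcal S$, with nonempty interior, which absorbs an open dense set of initial conditions. For every $a<1/4$, every $\theta$ and all sufficiently small $d>0$, $\mathcal A$ contains both a saddle and the synchronized repellers.*

In the latter situation, (12) shows that the preimages of the saddle and those of $P$ are both dense. Every open set thus contains open sets of points that follow either orbit for as long as we wish. By Baire's theorem, the smaller finite-time Lyapunov exponent changes sign infinitely often for a residual set of initial conditions.

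Result (III) also applies to a network whenever $\kappa_i$ is the same for all $i\notin D$ and all sites of $D$ receive the same total weight from outside $D$. The states that are constant on $D$ and on its complement then form an invariant copy of (3). By uniqueness in the implicit function theorem, this copy contains the orbit constructed for (II). For example, on a uniform nearest-neighbor ring with $N$ divisible by three, one mixing set contains orbits of unstable dimensions $N/3$ and $N$.

We can now locate the onset for the remaining values of $a$. With mutual coupling, $C$ is self-adjoint for the norm $\varepsilon u^2+\delta v^2$, and its eigenvalues are $1$ and $1-d$. Each Jacobian therefore stretches all vectors by at least $(1-d)\min(r,s)$. With master-slave coupling, the norm $u^2+Mv^2$ gives the same bound up to an error that vanishes as $M\to\infty$. Hence, for $a\ge1/4$,

$$
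d_*\ge1-1/\min(r,s).\tag{13}
$$

For $a\ge1/3$ this bound is $d_{\mathcal S}$. It is attained, since the origin becomes a saddle there.

For $1/4\le a<1/3$ and master-slave coupling, let $0<d<1/s$. There is a fixed point $(x^*,0)$ with $x^*=(1-d)f(x^*)\in(\frac12,b)$. Its multipliers are $s$ and $-(1-d)r$, so it is a saddle when $d>1-1/r$. Since $1-1/r<1/s$, the bound (13) is attained again.

This saddle also lies in $\mathcal A$. Indeed, $V$ contains a horizontal segment through a synchronized preimage of the origin, so $\Omega$ contains some $[0,\eta]\times\{0\}$. As $(1-d)f(x)\ge2(1-d)x$ on $[0,\frac12]$ and $d<\frac12$, the images of this segment cover $[0,1-d]\times\{0\}$, which contains the saddle.

For $a<1/3$ and mutual coupling, consider a point $(b+u,b+v)$ near the fixed point $(b,b)$, with $u>0>v$. If the signs are exchanged at the first step, two steps act by the positive matrix

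$$
T=C\,\mathrm{diag}(r,s)\,C\,\mathrm{diag}(s,r),
$$

for which

$$
\operatorname{tr}T=m[1+(1-d)^2]+\delta\varepsilon(s-r)^2,\qquad\det T=m^2(1-d)^2 .
$$

At $d=d_{\mathcal S}$ we have $\det(I-T)=-\delta\varepsilon(s-r)^2<0$. So $T$ has an eigenvalue in $(0,1)$, and this remains true for slightly smaller $d$.

By the Perron–Frobenius theorem, the corresponding eigenvector has entries of opposite signs. So does its image after one step, which is an eigenvector of the cyclically permuted product. For that image $x-y=-(1-d)(su-rv)<0$, so the signs are indeed exchanged. Small multiples of the eigenvector thus give regular orbits that converge to $(b,b)$ along a contracting direction, and uniform expansion fails. Collecting these facts with (III):

> **(IV)** *For master-slave coupling,*
> $$
> d_*=\begin{cases}0,&a\le1/4,\\ (4a-1)/(2a),&1/4\le a\le1/3,\\ (1-2a)/(1-a),&1/3\le a<1/2.\end{cases}\tag{14}
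> $$
> *For mutual coupling the same formula holds for $a<1/4$ and for $a\ge1/3$, while $(4a-1)/(2a)\le d_*<d_{\mathcal S}$ for $1/4\le a<1/3$. For either coupling, $d_*=d_{\mathcal S}$ if and only if $a\ge1/3$.*

Near $a=1/4$ mutual coupling behaves differently from master-slave coupling, because the held site pushes its drive away from $0$. Fix $0<\theta<1$ and take $a\le1/4$ close to $1/4$. All constants below depend only on $\theta$. Define

$$
L_\times=\frac{(\ln s)^2}{\ln(1/r)}=\frac{(\ln3)^2}{2-8a}+O(1),
$$

with $L_\times=\infty$ at $a=1/4$.

Suppose that $x$ is on the roof at times $0,\dots,\ell$ of a regular orbit, with $\ell\ge2$. Then $y$ is on a wall at times $0,\dots,\ell-1$, so $y_j<x_j<b$ for $1\le j\le\ell$. Hence $y_j\in I_1$ for $1\le j<\ell$. Moreover, $y_1\ge\varepsilon b$ and $y_{j+1}\ge sy_j$ for these $j$, which gives $s^{\ell-1}<1/\varepsilon$.

The same argument applies with the sites exchanged. Writing $L=\ln(1/d)$, we conclude that each site visits a wall in every block of $n$ steps, for some $n\le(L+c)/\ln s$.

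In the maximum norm, $\|C^{-1}-I\|\le2d/(1-d)$. Expanding the product of inverse Jacobians about its diagonal part gives

$$
\|(D\mathbf G^n)^{-1}\|\le r^{-n}\Big[\frac1s+\Big(1+\frac{2d}{1-d}\Big)^n-1\Big].
$$

If $L\le L_\times-c-1$, the logarithm of the right side is at most

$$
-\frac{\ln s}{L+c+1}+O(Le^{-L}).
$$

This is negative for all $L$ above a constant, and then $\mathbf G$ is uniformly expanding.

In the other direction, let $a<1/4$ and use the solution (7), now with the odd $p$ for which $r^4\le\mu<r^2$. Condition (8) still holds near $a=1/4$. Also, $s^{-p}$ is comparable to $e^{-L_\times}$, and $1-\mu$ is at least of order $1/p$.

As $a\to1/4$ we have $B\to5/16$, $v_1\to-1/16$ and $v_p\to5/48$. By the sign estimates that follow (8), all the $v_j$ stay bounded and bounded away from zero. The $y_j$ are at distance at least of order $s^{-p}$ from the ends of their intervals.

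With $x=b+\delta v$, the exact equations are

$$
y'=f(y)+\varepsilon[b+\delta g(v)-f(y)],\qquad v'=(1-\delta)g(v)+f(y)-b .
$$

For the given itinerary, the periodicity conditions form a linear system, which is triangular at $d=0$. In the maximum norm, the inverse of its $y$ block is $O(1)$, because all slopes but one have modulus $s$. The inverse of its $v$ block is $O(p)$, because the partial products of the slopes are at most $s$ in modulus and the full product is $-\mu<0$.

For small $pd$, a Neumann series therefore gives a solution in which $y$ has moved by $O(d)$ and $v$ by $O(pd)$. If $d<c's^{-p}$ with $c'$ small, the itinerary is preserved, and we have a true periodic orbit.

Its Jacobian over one period is $\mathrm{diag}(-\mu,\Lambda)+O(pd\,s^p)$ with $|\Lambda|=rs^{p-1}$, and the determinant is $-(1-d)^p\mu\Lambda$. One multiplier is thus close to $\Lambda$ in relative terms. The other has modulus $\mu[1+O(ps^{-p})]<1$. The orbit is a saddle. It passes near $(\frac34,\frac12)$, so it belongs to $\mathcal A$. We have shown:

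> **(V)** *For each mutual coupling there are positive constants $c_1,c_2,d_0$ with the following property. For $a<1/4$ close to $1/4$, put*
> $$
> d_\times=\exp\Big[-\frac{(\ln3)^2}{2-8a}\Big].\tag{15}
> $$
> *Then $\mathcal A$ has UDV for $0<d<c_1d_\times$, while $\mathbf G$ is uniformly expanding for $c_2d_\times<d<d_0$. At $a=1/4$, $\mathbf G$ is uniformly expanding for all $d<d_0$.*

As the coupling grows from zero, hyperbolicity is therefore lost, regained, and lost again before $d_{\mathcal S}$ is reached. In addition, $d_*$ jumps from zero to a positive value at $a=1/4$.

In conclusion, the periodic orbits of the synchronization subspace determine the loss of hyperbolicity in coupled bungalow maps only for $a\ge1/3$. For $a<1/4$, the kink at the fixed point lets an arbitrarily weak neighbor hold a site on a contracting branch. The attractor then has UDV at couplings where the contrast measure of the synchronized orbits detects none. In a network, the same mechanism ties the unstable dimensions to the domination number.

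Some questions remain open. For mutual coupling with $1/4\le a<1/3$ we have bounded $d_*$ but not found it exactly. For networks, we have placed orbits of different dimensions in one mixing set only under the equal-weight condition stated after (III). We have also not estimated the natural measure carried by the new saddles, which is needed to turn these results into shadowing times for typical trajectories.
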